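\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Cu}{\mathcal C}

\title{Piecewise deterministic simulated annealing\\ by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Monmarch\'e's necessary and sufficient condition on the cooling schedule for the one-dimensional velocity jump annealing. It rests on one observation: if passages are counted with a suitable weight, their expected number is almost the same in all the wells of a component of a sublevel set of the potential. Both the hitting estimate and the trapping estimate follow, with no induction over nested cusps. The schedule is only assumed to decrease to zero, and the critical case is included.
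\end{abstract}

\section{Introduction and main results}

\subsection{Simulated annealing}

To minimize a potential $U$, a simulated annealing algorithm runs a Markov process that would sample the density proportional to $e^{-U/\varepsilon}$ at a fixed temperature $\varepsilon$, and lets the temperature go to zero. If the cooling is too quick, the process may freeze in a local well. On a finite space, Hajek \cite{Hajek} showed that success is equivalent to the divergence of $\sum_n e^{-E^*/\varepsilon_n}$, where $E^*$ is the largest depth of a non-global minimum.

Monmarch\'e \cite[Theorem 3]{Monmarche} obtained the analogous criterion for a piecewise deterministic process on the line, now often called the zig-zag process. Later work includes sufficient conditions in higher dimensions \cite{DGM} and spectral asymptotics at fixed temperature \cite{LMN}, but we know of no other proof of the criterion. The original one follows Hajek. It bounds the exit time and the exit side of a cusp by a joint induction on the sub-cusps. It then proves trapping through a second decomposition of the cusp, a comparison with a birth-death chain and a large deviation bound on the number of attempts to escape. Our aim is to replace these arguments by a single balance lemma.

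\subsection{The one-dimensional process}

Write $\beta(t)=1/\varepsilon_t$. The velocity jump process $(X_t,Y_t)_{t\geq 0}$ on $\R\times\{\pm1\}$ has generator
\begin{equation}\label{EqGen}
L_tf(x,y) = y\,\partial_x f(x,y) + \beta(t)\big(yU'(x)\big)_+\big(f(x,-y)-f(x,y)\big).
\end{equation}
In words, $X$ moves with velocity $Y$, and $Y$ changes sign at rate $\beta(t)(Y_tU'(X_t))_+$. In particular the process never turns while it goes downhill. We work under the hypotheses of \cite{Monmarche}.

\begin{hyp}\label{Hyp}
\begin{itemize}
\item The map $t\mapsto\varepsilon_t$ is positive, non-increasing and tends to $0$.
\item The potential $U$ is smooth, tends to $+\infty$ at $\pm\infty$ and is convex outside a compact interval. Its critical points are non-degenerate and finite in number, and some local minimum is not global.
\end{itemize}
\end{hyp}

Let $\M$ be the set of local minima, and $U[x,z]$ the maximum of $U$ on the segment with ends $x$ and $z$. The \emph{depth} of $m\in\M$ is
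\[D(m)=\min\big\{U[m,m']-U(m)\ :\ m'\in\M,\ U(m')<U(m)\big\}\in(0,\infty],\]
with $\min\emptyset=\infty$. Allowing $m'$ to be any lower point, as in \cite{Monmarche}, gives the same number, since that point can be slid down to a local minimum. The \emph{critical depth} $E^*$ is the largest finite depth. Finally, set
\[\kappa_a(t)=\sqrt{\beta(t)}\,e^{-a\beta(t)}=\varepsilon_t^{-1/2}e^{-a/\varepsilon_t}\quad\text{for }0<a<\infty,\qquad \kappa_\infty=0.\]

\subsection{Main result in dimension one}

\begin{thm}[from \cite{Monmarche}]\label{ThmNS}
Under Assumption \ref{Hyp}, for any initial condition, the process with generator \eqref{EqGen} satisfies the following.
\begin{enumerate}
\item For every neighbourhood $S$ of $\M$, $\P(X_t\in S)\to1$ as $t\to\infty$.
\item Let $E$ be the depth of some local minimum. Let $S$ be a neighbourhood of the minima of depth $E$ whose complement is a neighbourhood of the other minima. Then
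\[\lim_{t\to\infty}\P(X_t\in S)=0\qquad\Longleftrightarrow\qquad\int_0^\infty\kappa_E(t)\,dt=\infty.\]
\item $U(X_t)$ converges in probability to $\min U$ if and only if $\int_0^\infty\kappa_{E^*}(t)\,dt=\infty$.
\end{enumerate}
\end{thm}

Here is the idea of the proof. Fix a level $H$, and give the weight $e^{-\beta(t)(H-U(x))}$ to a passage at $x$ at time $t$. Along a climb, the growth of the weight compensates the probability of turning back. At a given point, leftward and rightward passages alternate, so their total weights differ by at most one term. Hence the expected total weight is almost the same at the two ends of a path that stays below $H$. Comparing a minimum with a lower one shows that shallow wells are left. Comparing a minimum with a point of height $H$ shows that deep wells are not.

\bigskip

\textbf{Remarks:}
\begin{itemize}
\item Balancing temperature-weighted flows is an idea of Connors and Kumar \cite{CK1,CK2}, for finite chains (see also \cite{Borkar}). They balance the exponents at which weighted occupation series start to converge, and deduce when a global minimum is hit almost surely. We need a quantitative version, on a stopped time window and with a bounded or vanishing error, in order to reach convergence in probability and the factor $\varepsilon_t^{-1/2}$.
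\item From \cite{Hajek,Monmarche} we keep the plan of combining a hitting estimate with a trapping estimate, and the comparisons between depths in Section \ref{SecFinal}. No result of these papers is used.
\end{itemize}

\subsection*{Outline of the paper}

Section \ref{SecExc} estimates the duration and the number of the excursions between local minima, which already gives part 1 of Theorem \ref{ThmNS}. Section \ref{SecNS} contains the balance lemma and the proof of parts 2 and 3. Throughout, the positive constants $c,C$ may change from line to line. They depend on $U$ and on fixed parameters such as $a,\ell,\delta,E,H$, but not on the schedule or the initial condition.

\section{Excursions at low temperature}\label{SecExc}

Let $T_0<T_1<\cdots$ be the successive times at which $X\in\M$, and let $\F_k$ be the past up to $T_k$. We call $[T_k,T_{k+1})$ an \emph{excursion}. It begins with a climb. Either the process turns and slides back to its starting point, or it crosses a local maximum and slides down to the next minimum. Since $U\to\infty$ and $\beta\geq\beta(0)>0$, every climb ends, so all the $T_k$ are almost surely finite. Almost surely, no turn occurs at a critical point.

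Say that $z=m+y\ell$, with $y=\pm1$ and $\ell>0$, is \emph{on a slope of} $m\in\M$ if $U$ is monotone between $m$ and $z$. Write $h=U(z)-U(m)$. Given $\F_k$, when $(X_{T_k},Y_{T_k})=(m,y)$, the climb reaches $z$ with probability
\begin{equation}\label{EqClimb}
\exp\Big(-\int_0^\ell\beta(T_k+u)\,|U'(m+yu)|\,du\Big)\ \in\ \Big[e^{-\beta(T_k+\ell)h},\ e^{-\beta(T_k)h}\Big].
\end{equation}
Moreover $c\min(\ell,\ell^2)\leq h$, by non-degeneracy at $m$ and convexity at infinity, and $h\leq C\ell^2$ if $\ell\leq1$.

An excursion that lasts longer than $u$ has climbed over a distance at least $cu$. Thus \eqref{EqClimb} gives
\begin{equation}\label{EqTail}
\P(T_{k+1}-T_k>u\mid\F_k)\leq e^{-c\beta(T_k)\min(u,u^2)}.
\end{equation}
Integrating over $u$, we get
\begin{equation}\label{EqMean}
\E[T_{k+1}-T_k\mid\F_k]\leq C\beta(T_k)^{-1/2}\qquad\text{when }\beta(T_k)\geq1.
\end{equation}
Conversely, excursions start at rate at most $C\sqrt\beta$. We need this in two forms. The second one will take care of the drop in temperature during a climb.

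\begin{lem}\label{LemCount}
Let $a,\ell>0$ and $s\leq t<\infty$, with $\beta(s)\geq1$. Then
\begin{align}
\E\sum_{s\leq T_k\leq t}e^{-a\beta(T_k)}&\leq Ce^{-a\beta(s)}+C\int_s^t\kappa_a(u)\,du,\label{EqCount}\\
\E\sum_{T_k\geq s}\Big(e^{-a\beta(T_k)}-e^{-a\beta(T_k+\ell)}\Big)&\leq C\kappa_a(s).\label{EqShift}
\end{align}
\end{lem}

\begin{proof}
Let $\nu(J)$ be the expected number of $T_k$ in $J$. We claim that if $b\geq1$ and $\beta\leq b$ on an interval $J$, then
\begin{equation}\label{EqNu}
\nu(J)\leq C\big(1+\sqrt b\,|J|\big).
\end{equation}
Fix $\delta\leq1$ smaller than the distance between any two critical points. By cutting $J$ into pieces, we may assume $|J|\leq\delta/\sqrt b$. Given $\F_k$, if $T_k\in J$, the climb goes on until the end of $J$ with probability at least $e^{-Cb|J|^2}\geq e^{-C}$, and then $T_k$ is the last visit to $\M$ during $J$. There is at most one last visit, so $e^{-C}\nu(J)\leq1$. This proves \eqref{EqNu}, and also that $T_k\to\infty$.

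Now write $e^{-a\beta(u)}=\int_{\beta(u)}^\infty ae^{-ab}\,db$. By Fubini's theorem, the left sides of \eqref{EqCount} and \eqref{EqShift} are equal to $\int_{\beta(s)}^\infty ae^{-ab}\nu(J_b)\,db$, where respectively
\[J_b=\{u\in[s,t]:\beta(u)\leq b\}\qquad\text{and}\qquad J_b=\{u\geq s:\beta(u)\leq b<\beta(u+\ell)\}.\]
Both sets are intervals on which $\beta\leq b$, and the second has length at most $\ell$. Insert \eqref{EqNu}, using Fubini's theorem again in the first case. Both bounds then follow from
\[\int_{\beta(u)}^\infty\sqrt b\,e^{-ab}\,db\leq C\kappa_a(u)\qquad\text{for }u\geq s.\qedhere\]
\end{proof}

Let $\Delta_t$ be the duration of the excursion that contains the time $t$, with $\Delta_t=\infty$ if $t<T_0$.

\begin{lem}\label{LemShort}
As $t\to\infty$, $\Delta_t\to0$ in probability.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1]$ and $s$ with $\beta(s)\geq1$. If $T_k\leq t<T_{k+1}$ and $\Delta_t>\delta$, then $T_{k+1}-T_k$ exceeds $u=\max(\delta,t-T_k)$. Since $\min(u,u^2)\geq\delta^2(1+t-T_k)/2$, \eqref{EqTail} yields, for some $a>0$ depending on $\delta$,
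\[\P(\Delta_t>\delta)\leq\P\big(\text{no }T_k\text{ lies in }[s,t]\big)+\E\sum_{s\leq T_k\leq t}e^{-a\beta(T_k)}e^{-a(t-T_k)}.\]
Group the terms of the sum according to the integer part $j$ of $t-T_k$. By \eqref{EqCount}, the group $j$ contributes at most $Ce^{-aj}\sup_{u\geq s}\kappa_a(u)$. Hence
\[\limsup_{t\to\infty}\P(\Delta_t>\delta)\leq C\sup_{u\geq s}\kappa_a(u),\]
and we let $s\to\infty$.
\end{proof}

The distance from $X_t$ to $\M$ is at most $\Delta_t$, so part 1 of Theorem \ref{ThmNS} is proved.

\section{NS conditions for the cooling schedule}\label{SecNS}

For $m\in\M$ and $a\in(0,\infty]$, define the \emph{cusp}
\[\Cu(m,a)=\{x\in\R\ :\ U[m,x]<U(m)+a\}.\]
It is an open interval, bounded if $a<\infty$, and its ends are not local minima. So a local minimum outside a cusp is at positive distance from it.

Until Section \ref{SecFinal}, the process starts at a time $s$ with $\beta(s)\geq1$, from an arbitrary local minimum and with an arbitrary velocity. Thus $T_0=s$. We write $o(1)$ for a bounded function of $\beta(s)$ that vanishes as $\beta(s)\to\infty$ and otherwise depends only on $U$ and the fixed parameters. Parts 2 and 3 of Theorem \ref{ThmNS} will follow from two estimates.

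\begin{thm}\label{ThmHit}
Let $0<E<\infty$, and let $\tau$ be the first time $X$ is at a minimum of depth strictly larger than $E$. If $\beta(s)\geq1/(2E)$, then for all $t>s$,
\[\P(\tau>t)\int_s^t\kappa_E(u)\,du\leq C.\]
\end{thm}

\begin{thm}\label{ThmTrap}
Let $m\in\M$, $0<a<\infty$ and $s<t\leq\infty$. The probability that $X$ reaches an end of $\Cu(m,a)$ from the inside at some time between $s$ and $t$ is at most
\[o(1)+C\int_s^t\kappa_a(u)\,du.\]
\end{thm}

In Theorem \ref{ThmTrap} the starting point need not belong to the cusp.

\subsection{The balance lemma}

Fix a level $H$, a finite time $t>s$, and a stopping time $K$ of $(\F_k)_{k\geq0}$ such that $K\leq\min\{k:T_k>t\}$. For $U(x)\leq H$ and $y=\pm1$, set
\[N(x,y)=\E\sum_{\substack{s\leq u<T_K\\ (X_u,Y_u)=(x,y)}}e^{-\beta(u)(H-U(x))}.\]
An excursion visits a given state at most once, so $N(x,y)\leq\E K$, which is finite by \eqref{EqNu}.

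\begin{lem}\label{LemBalance}
Let $m,m'\in\M$ and $y,y'\in\{\pm1\}$. The following bounds hold uniformly in $t$ and $K$.
\begin{enumerate}
\item[(i)] If $x$ is a critical point with $U(x)\leq H$, then $|N(x,1)-N(x,-1)|\leq e^{-\beta(s)(H-U(x))}$.
\item[(ii)] If $z=m+y\ell$ is on a slope of $m$ and $U(z)\leq H$, then $|N(m,y)-N(z,y)|\leq o(1)$.
\item[(iii)] If $U[m,m']\leq H$, then $|N(m,y)-N(m',y')|\leq C$. If $U[m,m']<H$, the bound can be replaced by $o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Successive passages at $x$ have opposite directions and non-increasing weights. An alternating sum of such weights is bounded in absolute value by its first term.

(ii) The passages at $(z,y)$ before $T_K$ occur exactly at the times $T_k+\ell$ such that $k<K$, $(X_{T_k},Y_{T_k})=(m,y)$ and the climb reaches $z$. The first two conditions are $\F_k$-measurable. Put $a=H-U(m)>0$. When these two conditions hold, \eqref{EqClimb} and the monotonicity of $\beta$ show that the conditional probability of the third, multiplied by the weight $e^{-\beta(T_k+\ell)(H-U(z))}$, lies between $e^{-a\beta(T_k+\ell)}$ and $e^{-a\beta(T_k)}$. The latter is the weight of the passage at $(m,y)$ at time $T_k$. Summing over $k$ and using \eqref{EqShift},
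\[0\leq N(m,y)-N(z,y)\leq\E\sum_{k\geq0}\Big(e^{-a\beta(T_k)}-e^{-a\beta(T_k+\ell)}\Big)\leq C\kappa_a(s).\]

(iii) By symmetry assume $m\leq m'$. Let $m=m_0<p_1<m_1<\dots<p_j<m_j=m'$ be the critical points of $[m,m']$, the $p_i$ being the maxima. Apply (i) and (ii) alternately along the sequence of states
\[(m_0,-1),\ (m_0,1),\ (p_1,1),\ (p_1,-1),\ (m_1,-1),\ (m_1,1),\ \dots,\ (m_j,-1),\ (m_j,1).\]
Each step changes $N$ by $o(1)$, except at a maximum of height exactly $H$, where the change is at most $1$.
\end{proof}

\subsection{Theorems \ref{ThmHit} and \ref{ThmTrap}}

\begin{proof}[Proof of Theorem \ref{ThmHit}]
Take $K=\min\{k:T_k=\tau\text{ or }T_k>t\}$, and for $m\in\M$ let
\[V(m)=\E\sum_{k<K,\ X_{T_k}=m}e^{-E\beta(T_k)}.\]
If $D(m)>E$, then $V(m)=0$. Otherwise there is $m'\in\M$ with $U(m')<U(m)$ and $U[m,m']\leq H:=U(m)+E$. Since $H-U(m')>E$, Lemma \ref{LemBalance}(iii) gives
\[V(m)=N(m,1)+N(m,-1)\leq N(m',1)+N(m',-1)+C\leq V(m')+C.\]
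Passing to a strictly lower minimum can be repeated at most $|\M|$ times, so $V\leq C$ on $\M$.

As $\beta(s)\geq1/(2E)$, the function $\kappa_E$ is non-increasing on $[s,\infty)$. By \eqref{EqMean},
\[\E\int_s^{T_K}\kappa_E(u)\,du\leq\E\sum_{k<K}\kappa_E(T_k)(T_{k+1}-T_k)\leq C\sum_{m\in\M}V(m)\leq C.\]
It remains to note that $T_K>t$ on the event $\{\tau>t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTrap}]
By monotone convergence we may assume $t<\infty$. Take $K=\min\{k:T_k>t\}$ and $H=U(m)+a$. Let $z$ be an end of the cusp, $y$ the sign of $z-m$, and $m'$ the local minimum of the cusp closest to $z$. Then $z$ is on a slope of $m'$, and $U[m,m']<H$. Lemma \ref{LemBalance}(ii) and (iii), followed by \eqref{EqCount}, give
\[N(z,y)\leq N(m',y)+o(1)\leq N(m,y)+o(1)\leq o(1)+C\int_s^t\kappa_a(u)\,du.\]
Since $U(z)=H$, passages at $z$ have weight $1$. So $N(z,y)$ bounds the probability of a passage at $(z,y)$ during $[s,t]$. Add the bounds for the two ends.
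\end{proof}

\subsection{Proof of the NS condition}\label{SecFinal}

We return to the process started at time $0$ with an arbitrary initial condition.

\begin{proof}[Proof of Theorem \ref{ThmNS}]
Part 1 was proved in Section \ref{SecExc}. For part 2, let $m$ be a minimum of depth $E$.

\medskip

\emph{Suppose first that $\int_0^\infty\kappa_E=\infty$}, so that $E<\infty$. We show that $m$ has a neighbourhood whose probability under the law of $X_t$ tends to $0$. Together with part 1, this gives $\P(X_t\in S)\to0$.

Every $m'\in\M$ with $D(m')>E$ satisfies $U[m,m']>U(m')+E$. Indeed, suppose not. If $U(m')<U(m)$, we get $D(m)<E$. If $U(m')\geq U(m)$, then from $m'$ one reaches $m$, and then a minimum lower than $m$, without going above $U(m')+E$, so that $D(m')\leq E$. Both conclusions are false. Hence, for some $\gamma>0$, the point $m$ lies outside
\[G=\bigcup_{m'\in\M,\ D(m')>E}\Cu(m',E+\gamma),\]
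and so at positive distance from $G$. It suffices to prove that $\P(X_t\notin G)\to0$.

Fix $A>0$. For large $t$, define $s=s(t)$ by $\int_s^t\kappa_E=A$, and note that $s\to\infty$ with $t$. Let $\sigma$ be the first $T_k\geq s$. On the event $\{\Delta_s\leq1\}$ we have $\sigma\leq s+1$. Since $\kappa_E\to0$, on this event and for large $t$,
\[\int_\sigma^t\kappa_E\geq\frac A2\qquad\text{and}\qquad\int_\sigma^t\kappa_{E+\gamma}\leq Ae^{-\gamma\beta(s)}.\]
If $X_t\notin G$, then during $[\sigma,t]$ the process either visits no minimum of depth larger than $E$, or leaves one of the cusps that make up $G$. By the strong Markov property at $\sigma$ and Theorems \ref{ThmHit} and \ref{ThmTrap},
\[\P(X_t\notin G)\leq\P(\Delta_s>1)+\frac CA+o(1)+CAe^{-\gamma\beta(s)}.\]
Let $t\to\infty$, using Lemma \ref{LemShort}, and then let $A\to\infty$.

\medskip

\emph{Suppose now that $\int_0^\infty\kappa_E<\infty$.} Among the depths of the local minima, let $F\leq E$ be the smallest one such that $\int_0^\infty\kappa_F<\infty$, and set $\Cu=\Cu(m,F)$. We claim that
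\[p:=\P(X_t\in\Cu\text{ for all large }t)>0.\]
If $F=\infty$, then $\Cu=\R$ and there is nothing to prove. Otherwise, by Theorem \ref{ThmTrap}, there is $s_0$ such that the process started from $m$ at any time $s\geq s_0$ stays in $\Cu$ forever with probability at least $1/2$. By \eqref{EqClimb}, any climb can end with a turn, and any climb towards a local maximum can cross it, each with positive probability. So $X$ visits $m$ after time $s_0$ with positive probability, and the claim follows.

Let $m'$ be a local minimum in $\Cu$, so that $U[m,m']<U(m)+F$. As $F\leq D(m)$, we have $U(m')\geq U(m)$. If $U(m')=U(m)$, then $m$ and $m'$ are joined strictly below the level $U(m)+E$, so they have the same depth $E$ and $S$ is a neighbourhood of $m'$. If $U(m')>U(m)$, then $D(m')<F$. By the choice of $F$, the first case of the proof applies to $m'$, which therefore has a neighbourhood of vanishing probability. The remaining minima are at positive distance from $\Cu$. Part 1 now yields $\P(X_t\in\Cu\setminus S)\to0$, whence
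\[\liminf_{t\to\infty}\P(X_t\in S)\geq p>0.\]
This completes the proof of part 2.

\medskip

For part 3, if $\int_0^\infty\kappa_{E^*}=\infty$, then $\int_0^\infty\kappa_E=\infty$ for every finite depth $E$. By parts 1 and 2, the law of $X_t$ concentrates on the global minima. If instead the integral is finite, apply part 2 to a small neighbourhood $S$ of the minima of depth $E^*$. These are not global, so $\inf_SU>\min U$, while $\P(X_t\in S)$ does not tend to $0$.
\end{proof}

\textbf{Remark:} The other one-dimensional result of \cite{Monmarche}, the Eyring--Kramers formula, also follows quickly from \eqref{EqClimb}. One uses the decomposition into independent attempts from that paper, together with Wald's identities. Let the temperature $\varepsilon$ be constant, let $U$ have critical points $x_0<x_1<x_2$, and let $\tau$ be the hitting time of $x_1$ from $(x_0,-1)$. Then
\[\tau=\xi_1+\dots+\xi_R-(x_1-x_0),\]
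where the $\xi_j$ are i.i.d., each equal to twice the total length of one left climb and one right climb from $x_0$, and $R$ is the first index for which the right climb reaches $x_1$. The variable $R$ is geometric with parameter $q=e^{-(U(x_1)-U(x_0))/\varepsilon}$. By \eqref{EqClimb} and Laplace's method, as $\varepsilon\to0$,
\[\E\xi_1=2\int_{-\infty}^{x_1}e^{-\frac{U(x)-U(x_0)}\varepsilon}dx\sim\sqrt{\frac{8\pi\varepsilon}{U''(x_0)}},\qquad \E\xi_1^2=O(\varepsilon).\]
Wald's first identity gives $\E\tau=q^{-1}\E\xi_1-(x_1-x_0)\sim q^{-1}\sqrt{8\pi\varepsilon/U''(x_0)}$. The second gives $\E(\xi_1+\dots+\xi_R-R\,\E\xi_1)^2=O(\varepsilon/q)$, which is negligible compared with $(\E\tau)^2$. So $\tau/\E\tau-qR\to0$ in probability, and $\tau/\E\tau$ converges in law to a standard exponential variable.

\end{document}
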